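# Hopf–Hopf singularities truly unfold chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider analytic Hopf–Hopf singularities whose normal form unfolds a heteroclinic cycle. We define two Stokes constants of the singularity and show that they are nonzero on an open and dense set. When they are nonzero, every transversal analytic unfolding contains bifocal homoclinic orbits and topological horseshoes arbitrarily close to the bifurcation. The method also gives an unconditional alternative for Hopf-zero singularities with a heteroclinic cycle: a smooth unfolding contains horseshoes unless the whole cycle survives exactly.

## 1. Introduction

Among singularities of vector fields of codimension at most two, only two have a centre manifold of dimension at least three and can therefore unfold chaos. They are Hopf-zero, with eigenvalues $0,\pm i\omega$, and Hopf–Hopf, with eigenvalues $\pm i\omega_1,\pm i\omega_2$. In an open set of cases their normal forms unfold a heteroclinic cycle [GH, §§7.4–7.5; Ku, §§8.5–8.6]. Chaos has been expected near these cycles since the early 1980s. The difficulty is that the normal forms reduce to planar systems at every order.

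**Known results.** For Hopf-zero, Broer and Vegter [BV] created Shilnikov orbits by flat perturbations. Baldomá, Ibáñez and Seara [BIS], building on [DIKS, BCS1, BCS2], proved that analytic unfoldings contain Shilnikov orbits when a Stokes constant is nonzero and a normal form coefficient satisfies $0<a<2$. That constant was rigorously computed in examples in [BCGS]. Strange attractors were found in special unfoldings in [R]. Chaos at the Hamiltonian Hopf bifurcation is treated in [BMS].

All these problems have one fast frequency. The Hopf–Hopf problem has two. It is raised in [BIS, Remark 1.4], and I know of no previous proof of chaos for its generic analytic unfoldings.

### Statements

We say that a flow *has a horseshoe* if some cross-section contains disjoint compact sets $K_0,K_1$, on which the return map is defined and continuous, such that every sequence in $\{0,1\}^{\mathbb Z}$ is the itinerary of an orbit. The flow then has a compact invariant set of positive topological entropy.

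Let $X$ be an analytic vector field near $0\in\mathbb R^4$, with $X(0)=0$ and eigenvalues $\pm i\omega_1,\pm i\omega_2$, where $\omega_j>0$. Assume
$$n_1\omega_1+n_2\omega_2\ne0\quad(0<|n_1|+|n_2|\le22),\qquad 2\omega_1/\omega_2,\ 2\omega_2/\omega_1\notin\mathbb Z.\tag{1}$$
An analytic two-parameter unfolding $X_\mu$ is *transversal* if the real parts $\mu_1/2,\mu_2/2$ of the eigenvalues can be used as parameters. Its normal form is
$$\dot z_j=z_jG_j(\rho_1,\rho_2,\mu)+O(|z|^{22}),\qquad z_j\in\mathbb C,\quad\rho_j=|z_j|^2 .\tag{2}$$
We say that $X$ is of *heteroclinic type* if, after scaling and ordering the $z_j$,
$$2\operatorname{Re}G_1=\mu_1+\rho_1+b\rho_2+\cdots,\qquad 2\operatorname{Re}G_2=\mu_2-c\rho_1-\rho_2+\cdots,$$
with $b,c>0$ and $bc>1$. This open condition is case VIa of [GH], the case with a heteroclinic cycle.

**Theorem A.** *Each analytic Hopf–Hopf singularity $X$ of heteroclinic type satisfying (1) has two Stokes constants $S_1,S_2\in\mathbb C$, defined by (14), with the following properties.*

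*(a) The condition $S_1S_2\ne0$ is open and dense among such singularities, for uniform convergence on a complex ball. For every $X$ there is a polynomial field $P=O(|z|^{22})$ such that $X+\eta P$ satisfies it for all real $\eta$ outside a discrete set.*

*Suppose $S_1S_2\neq0$, and let $X_\mu$ be any transversal analytic unfolding.*

*(b) There are parameters arbitrarily close to $0$ at which the equilibrium is a hyperbolic bifocus with a homoclinic orbit.*

*(c) There is an open set of parameters, accumulating at $0$, on which $X_\mu$ has a horseshoe.*

*These orbits lie within $O(|\mu|^{1/2})$ of the equilibrium. If $\omega_2/\omega_1\notin[2/3,3/2]$, parameters as in (b) and (c) occur on every line $\mu_1=-\varepsilon$ with $\varepsilon>0$ small.*

For Hopf-zero, a generic unfolding in the heteroclinic case can be written, as in [BIS, Lemma 2.1], in the form
$$\dot\zeta=(\mu_2-i-az)\zeta+O_3,\qquad \dot z=-\mu_1+z^2+b|\zeta|^2+O_3,\qquad a,b>0.\tag{3}$$
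Here $O_3$ denotes terms of order three in $(\zeta,\bar\zeta,z,\mu)$. For $\mu_1>0$ and $\mu_2=0$, the truncated system has two saddle-foci $p_\pm$ joined by an axis and by a sphere of connections.

**Theorem B.** *Let (3) be any $C^\infty$ family. There is $\sigma_0$ such that, for every small $\mu_1>0$, at least one of the following holds in the range $|\mu_2|\le\sigma_0\mu_1$.*

*(i) For some $\mu_2$ the whole cycle survives: both the axis and the entire sphere of connections persist.*

*(ii) For an open interval of $\mu_2$ the flow has a horseshoe.*

Rotationally symmetric families show that the exception (i) is necessary. If the family is analytic and the Stokes constant of [BIS, Theorem 2.4] is nonzero, the axis is broken for all these parameters, so (ii) holds. Thus the horseshoes implied by [BIS] exist for every $a>0$.

**Method.** The Hopf–Hopf cycle has two two-dimensional connections and one three-dimensional connection. We compute the splitting of the first two, using Lazutkin's idea of comparison with the singular system in complex time [La, BCS1]. The splitting of the third involves small divisors, and we never compute it. Instead we prove an alternative. Either the invariant manifolds of a periodic orbit cross, or they coincide. Coincidence determines the unknown splitting along an essential curve in the torus. That is enough to build a horseshoe by shear, the mechanism familiar from torus breakdown [AS].

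We use the stretching criterion of [KY, PZ].

**Lemma 1.** *Let $K_0,K_1$ be disjoint compact sets on which a return map $F$ is continuous. Let $\mathcal P$ be a nonempty class of paths. Suppose each path in $\mathcal P$ has, for $i=0,1$, a subpath in $K_i$ whose image under $F$ belongs to $\mathcal P$. Then the flow has a horseshoe.*

*Proof.* By induction every finite itinerary is realized. Compactness gives all bi-infinite ones. ∎

A function on a path *crosses* an interval if it stays in the interval and joins its endpoints. Oscillations of angles refer to continuous lifts. We write $f\asymp g$ if $f/g$ lies between two positive constants.

## 2. The cycle and its transition maps

Reversing time, exchanging the indices and conjugating the $z_j$ preserves the form (2) and exchanges $b$ with $c$. We call this operation *reversal*.

Put $\mu=(-\varepsilon,\varepsilon s)$ and $z_j=\sqrt\varepsilon\,\xi_j$, and rescale time by $\varepsilon$. Write $x=|\xi_1|^2$, $y=|\xi_2|^2$ and $\theta_j=\arg\xi_j$. The field becomes $Y=Y^0+O(\varepsilon^{19/2})$, where
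$$Y^0:\qquad \xi_j'=\xi_j\big(i\omega_j/\varepsilon+F_j(x,y,\varepsilon,s)\big)$$
and the $F_j$ are analytic. The amplitude system of $Y^0$ is
$$x'=x(-1+x+by+O(\varepsilon)),\qquad y'=y(s-cx-y+O(\varepsilon)).$$
For $s$ near $s_0=(c+1)/(b+1)$ it has three saddles: $O=(0,0)$, $P_1=(x_1,0)$ and $P_2=(0,y_2)$, with $x_1=1+O(\varepsilon)$ and $y_2=s+O(\varepsilon)$. The points $P_j$ represent periodic orbits.

At $\varepsilon=0$, the function $L=1-x-y/s$ satisfies
$$L'=(x-y)L+xy\Big(\frac{c+1}{s}-b-1\Big).\tag{4}$$
So for $s=s_0$ there is a cycle $O\to P_2\to P_1\to O$.

**Lemma 2.** *The orbits $O,P_1,P_2$ persist for $Y$. Their local invariant manifolds are holomorphic graphs over complex domains independent of $\varepsilon$, depend holomorphically on $s$, and are $O(\varepsilon^{19/2})$-close to those of $Y^0$. For $P_j$, the angle $\theta_j$ may range over any prescribed strip. The same closeness holds in $C^3$, jointly with $s$, for compact pieces of the real global manifolds.*

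*Proof.* Near $P_j$ use $\varepsilon\theta_j/\omega_j$ as time. In each of the three cases the equation has the form $v'=\Lambda v+f$. Here $\Lambda$ is diagonal, with real parts bounded away from zero, and $f$ has a small Lipschitz constant on a fixed small polydisc. The terms of size $1/\varepsilon$ occur only in $\operatorname{Im}\Lambda$. They do not affect the norm of the Lyapunov–Perron operator, which is therefore a uniform contraction. Its fixed point is holomorphic in the data and Lipschitz in $f$.

For the global statement, flow for a bounded time in the rotating frame $e^{-i\omega_j\tau/\varepsilon}\xi_j$, where the field is uniformly bounded, and apply Cauchy estimates. ∎

### Sections

We use three sections:

- $\Sigma_1=\{x=x_1/2\}$, across $P_1\to O$;
- $\Sigma_2=\{y=y_2/2\}$, across $O\to P_2$;
- $\Sigma_0=\{x=1/2\}$, across $P_2\to P_1$.

Each carries *outgoing* coordinates, centred on the unstable manifold of the preceding vertex, and *incoming* coordinates, centred on the stable manifold of the next vertex.

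On $\Sigma_1$ these manifolds are graphs $\xi_2=\xi^{u,s}(\theta_1)$. The outgoing coordinate is $\zeta=\xi_2-\xi^u(\theta_1)$. The incoming one is $\zeta+\Phi_1(\theta_1)$, where $\Phi_1=\xi^u-\xi^s$. We write either one in polar form as $re^{i\theta_2}$.

On $\Sigma_2$ we do the same with the indices exchanged, obtaining $\Phi_2(\theta_2)$.

On $\Sigma_0$ the manifolds are graphs $y=y^{u,s}(\theta)$ over $\theta\in\mathbb T^2$. The outgoing coordinate is $r=y^u-y$. The incoming one is $r+\Phi_0(\theta)$, where $\Phi_0=y^s-y^u$.

We call the change from outgoing to incoming coordinates the *kick*.

By (4), the Melnikov integral for the $s$-derivative of the planar splitting has an integrand of one sign. Put $s=s_0+\varepsilon\sigma$. Lemma 2 gives constants $m_0\ne0$ and $m_1$ such that, uniformly for bounded $\sigma$,
$$\Phi_0=\varepsilon(m_0\sigma+m_1+o(1)),\qquad \partial_s\Phi_0=m_0+o(1).\tag{5}$$
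Let $\sigma_*=-m_1/m_0$ and fix $\sigma_0>|\sigma_*|$. From now on the parameters lie in the strip $0<\varepsilon\le\varepsilon_0$, $|\sigma|\le\sigma_0$.

**Lemma 3.** *The passage near a vertex $v$, from incoming coordinates $(r,\theta)$ to outgoing coordinates $(\bar r,\bar\theta)$ on the next section, is defined and continuous for small $r>0$. For fixed parameters, $\bar r\to0$ and $\bar\theta_1-\theta_1\to\infty$ uniformly as $r\to0$. When $-\log r\asymp1/\varepsilon$,*
$$\log\bar r=\nu_v\log r+\kappa_v+O(\varepsilon^5),\qquad \bar\theta=\theta+\frac{\Theta_v-\Omega_v\log r}{\varepsilon}+O(\varepsilon^5).\tag{6}$$
*The same relations describe the backward passage. The coefficients are continuous in $(\varepsilon,s)$ up to $\varepsilon=0$, and $\nu_v$ is analytic. At $(0,s_0)$, each $\Omega_v$ is a positive multiple of $\omega=(\omega_1,\omega_2)$, and*
$$\nu_O=\frac1{s_0},\qquad\nu_{P_2}=\frac{2s_0}{bs_0-1},\qquad\nu_{P_1}=\frac{c-s_0}2,\qquad \nu_O\nu_{P_2}\nu_{P_1}=1.\tag{7}$$

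*Proof.* First consider $Y^0$. Choose defining functions $u_1,u_2$ of the two separatrices of $v$, using $|\xi_j|$ for the coordinate axes. The equations become
$$(\log u_1)'=-\lambda^s+f_1(u),\qquad(\log u_2)'=\lambda^u+f_2(u),\qquad\theta'=\omega/\varepsilon+f_3(u),\tag{8}$$
with smooth $f_i$ and $f_1(0)=f_2(0)=0$.

Along a passage, $\int(u_1+u_2)$ is bounded and $u_1u_2=O(r^\eta)$ for some $\eta>0$. For smooth $f$, write $f-f(0)$ as a function of $u_1$, plus a function of $u_2$, plus $O(u_1u_2)$. It follows that the integral of $f$ over a passage of duration $T$ is
$$f(0)T+\text{const}+O(r^{\eta'}),\qquad\eta'>0.$$
The constant is the sum of the integrals of $f-f(0)$ along the two separatrices. Integrating (8) now gives (6) with exponentially small errors, with $\nu_v=\lambda^s/\lambda^u$ and $\Omega_v=(\omega+\varepsilon f_3(0))/\lambda^u$. The eigenvalues give (7), since $bs_0-1=c-s_0$.

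Now consider $Y$. Flatten the graphs $W^s(v)$ and $W^u(v)$ successively onto those of $Y^0$. By Lemma 2 this change of variables is $O(\varepsilon^9)$-close to the identity in $C^3$. The new field differs from $Y^0$ by $O(\varepsilon^8)$ in $C^2$ and is tangent to both manifolds. It therefore satisfies (8) with errors $O(\varepsilon^8)$, uniformly up to $u_1u_2=0$. This proves the qualitative assertions.

The derivative of the right side of (8) with respect to $\log u$ is $O(u_1+u_2)$, which has bounded integral. By Gronwall's inequality, the error after time $O(1/\varepsilon)$ is $O(\varepsilon^7)$. The resulting change of exit time contributes $O(\varepsilon^6)$ to $\bar\theta$.

Finally, the identifications with our section coordinates are $O(\varepsilon^8)$-close to the identity in $C^1$ and preserve $\{r=0\}$. They change $\log r$ and $\theta$ by $O(\varepsilon^8)$. ∎

## 3. Splitting of the two-dimensional connections

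Let $k$ and $l$ be the integers nearest to $\omega_2/\omega_1$ and $\omega_1/\omega_2$, respectively. Put
$$\Delta_1=|\omega_2-k\omega_1|,\qquad\Delta_2=|\omega_1-l\omega_2|.$$
By (1), $0<\Delta_j<\omega_j/2$. Write $f\simeq g$ if $f/g$ converges, uniformly as $\varepsilon\to0$, to a positive continuous function of $\sigma$.

**Proposition 4.** *If $S_1S_2\ne0$, then*
$$\Phi_1=a_1e^{ik\theta_1}(1+O(\varepsilon^5)),\qquad\Phi_2=a_2e^{il\theta_2}(1+O(\varepsilon^5)).$$
*The coefficients $a_j$ are continuous in the parameters, have continuous arguments of size $O(|\log\varepsilon|)$, and satisfy*
$$|a_1|\simeq\varepsilon^{-(c+1)/2}e^{-\pi\Delta_1/\varepsilon},\qquad|a_2|\simeq\varepsilon^{-(b+1)/2}e^{-\pi\Delta_2/(s_0\varepsilon)}.$$

*Proof.* We define $S_1$ and treat $\Phi_1$. Reversal then defines $S_2$ and treats $\Phi_2$. We use the unscaled system (2). In this section $y$ denotes the imaginary part of a complex time $t$.

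**Step 1: coordinates.** Complexify, treating $z_j^*=\bar z_j$ as independent variables. Put $z_1=\sqrt\rho\,e^{i\theta}$, $z_1^*=\sqrt\rho\,e^{-i\theta}$ and $Z=(z_2,z_2^*)$. On $Z=0$ the truncated normal form gives
$$\dot\rho=\rho(\rho-\delta)U(\rho),\qquad\delta=\varepsilon x_1,$$
with $U$ close to $1$. Divide the whole field by $U(\rho)$. The truncated equations, linearized in $Z$, are then
$$\dot\rho=\rho(\rho-\delta),\qquad\dot\theta=\varpi(\rho),\qquad\dot Z=B(\rho)Z.$$
For real $\rho$, the function $\varpi$ is real and $B=\operatorname{diag}(B^+,B^-)$ has conjugate entries. Division with remainder gives
$$\varpi=\varpi_0+\varpi_1(\rho-\tfrac\delta2)+\rho(\rho-\delta)\varpi_2(\rho),\qquad B=B_0+B_1(\rho-\tfrac\delta2)+\rho(\rho-\delta)B_2(\rho).$$
All coefficients are analytic in $\mu$, and
$$\varpi_0=\omega_1+O(\varepsilon),\qquad B_0^\pm=\pm i\omega_2+O(\varepsilon),\qquad\operatorname{Re}B_1^\pm=-c/2+O(\varepsilon).$$

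On the strip $0<\operatorname{Im}t<H:=2\pi/\delta$ define
$$\rho(t)=\frac{\delta}{1-e^{\delta t}},\qquad q(t)=\frac{i\delta}{2\sinh(\delta t/2)},$$
$$\chi(t)=\varpi_1\log q+\int_{\delta/2}^{\rho(t)}\varpi_2,\qquad E(t)=q^{B_1}\exp\int_{\delta/2}^{\rho(t)}B_2 .$$
For $\mu=0$ take the limits $\rho=-1/t$, $q=i/t$, $H=\infty$. We have $\dot\rho=\rho(\rho-\delta)$, $\dot q/q=\rho-\delta/2$ and $\operatorname{Re}q>0$. Hence
$$\dot\chi=\varpi-\varpi_0,\qquad\dot E=(B-B_0)E,$$
and $\operatorname{Im}\chi$ is uniformly bounded wherever $\rho$ is small.

Fix $T$ so large that, for $|\operatorname{Re}t|\ge T/(2\delta)$, the corresponding points lie in the domains of the local manifolds of Lemma 2. On the left this is $W^u(P_1)$, and on the right it is $W^s(O)$. We work in
$$K\le\operatorname{Im}t\le H-K,\qquad|\operatorname{Re}t|\le T/\delta,$$
where $K$ is large and fixed. Constants are independent of $K$ unless indicated. In this domain,
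$$w:=|q|\asymp|\rho|\asymp|\rho-\delta|\asymp\operatorname{dist}(t,\{0,iH\})^{-1},\qquad|E^\pm|\asymp w^{-c/2}.$$
Also, $w$ decreases as $|\operatorname{Re}t|$ increases.

Set $\rho=\rho(t)$ and $\theta=\varphi+\chi(t)$, with $\varphi$ real. Use $\tau=\varphi/\varpi_0$ as the independent variable. On the tube $|Z|\le w^5$ the full system is
$$t'=1+p,\qquad Z'=BZ+P,\qquad p=O(w^9),\quad P=O(w^{11}).\tag{9}$$
Indeed, the omitted terms in $\dot\rho$ are $O(w|Z|^2+w^{23/2})$, and they are divided by $\rho(\rho-\delta)$ to give $\dot t$. Those in $\dot\theta$ are $O(|Z|^2+w^{21/2})$. Those in $\dot Z$ are $O(|Z|^3+w^{11})$.

**Step 2: extension of the manifolds.** In the local regions both manifolds are graphs with $Z=O(\varepsilon^{10})=O(w^{10})$. Follow their orbits towards the imaginary axis and a bounded distance beyond it.

While an orbit stays in the tube, $t=t_0+\tau+O(w^8)$, where $\tau$ is the elapsed time. Replacing $B(\rho(t))$ by $B(\rho(t_0+\tau))$ makes an error that can be absorbed in $P$. The propagator of the resulting linear equation is
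$$e^{B_0\tau}E(t_0+\tau)E(t_0)^{-1}.$$
It is bounded, because $w$ increases towards the axis and $\tau\operatorname{Re}B_0$ is bounded. Variation of constants gives $|Z|\le Cw^{10}$. For large $K$ the orbit therefore never leaves the tube.

For fixed travel time and final angle, the map $t_0\mapsto t$ is holomorphic and $O(K^{-8})$-close to a translation. It is invertible after shrinking the domain by one unit. Thus the manifolds contain graphs
$$Z^u(t,\varphi)\quad(\operatorname{Re}t\le5),\qquad Z^s(t,\varphi)\quad(\operatorname{Re}t\ge-5).$$
They are holomorphic in $t$, smooth and periodic in $\varphi$, and of size $O(w^{10})$.

Subtract the invariance equations of any two such graphs, and let $D$ be $E^{-1}$ times their difference. Cauchy estimates in the tube, together with $|E^+|\asymp|E^-|$, give
$$(1+p)\partial_tD+\varpi_0\partial_\varphi D=(B_0+Q)D,\qquad Q=O(w^5),\tag{10}$$
where $p$ is evaluated on the first graph. This is a linear ordinary differential equation along the orbits in that graph. In that form it also holds for two graphs that are merely transported by the flow. It shows that $|D|$ changes by a bounded factor along an orbit.

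**Step 3: the singular system.** For $\mu=0$, transport the graph $Z=0$ for a long time $L$ from the left or from the right, as in Step 2. By the last observation, the results converge as $L\to\infty$ to invariant graphs $Z^{u,s}=O(|t|^{-10})$. The same observation shows that invariant graphs with this bound are unique, since the corresponding $D$ tends to zero at infinity.

The graphs for $\mu\ne0$ are equicontinuous on compact sets, by Cauchy estimates and their invariance equations. By uniqueness, they converge locally uniformly to the singular graphs as $\varepsilon\to0$.

**Step 4: an a priori bound.** From now on $D=E^{-1}(Z^u-Z^s)$. Put
$$M(y)=\sup_\varphi|D(iy,\varphi)|,\qquad\widehat M(y)=\max_{|y'-y|\le2}M(y').$$
Following the characteristics of (10) to the imaginary axis gives $|D|\le C\widehat M(y)$ on $|t-iy|\le1$. Hence $|\partial_tD(iy,\cdot)|\le C\widehat M(y)$. On the interval $[K_1,H-K_1]$, with $K_1=K+10$, equation (10) becomes
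$$\partial_yD=i(B_0-\varpi_0\partial_\varphi)D+f,\qquad\|f(y)\|_\infty\le Cw(iy)^5\widehat M(y).\tag{11}$$

The constant operator in (11) is diagonal in Fourier modes. On the mode $e^{in\varphi}$ of the component $\pm$, its eigenvalue has real part $n\varpi_0\mp\operatorname{Im}B_0^+$. The smallest absolute value of these numbers is
$$\alpha=|\operatorname{Im}B_0^+-k\varpi_0|=\Delta_1+O(\varepsilon).$$
It is attained, with opposite signs, by the two *leading modes* $(+,k)$ and $(-,-k)$. For all other modes the absolute value is at least $\alpha+\eta$, with a fixed $\eta>0$.

Integrate the decaying modes from the lower end of the interval and the growing modes from the upper end. Sum over the modes using the Cauchy–Schwarz and Bessel inequalities. Put $\beta(y)=e^{-\alpha y}+e^{-\alpha(H-y)}$. At distance at least one from the ends we obtain
$$M(y)\le C_K\beta(y)+C\int\big(1+|y-y'|^{-1/2}\big)e^{-\alpha|y-y'|}\,w(iy')^5\,\widehat M(y')\,dy'.\tag{12}$$
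Near the ends, $M\le C_K\beta$ holds trivially.

Since $e^{-\alpha|y-y'|}\beta(y')\le\beta(y)$, the last term of (12) is at most $CK^{-4}\beta(y)\sup(M/\beta)$. For large $K$ it can be absorbed. We fix such a $K$ and conclude that
$$M(y)\le C\beta(y).\tag{13}$$
For $\mu=0$, apply this argument on finite intervals and let their length tend to infinity. The result is $M(y)\le Ce^{-\Delta_1y}$.

**Step 5: the leading coefficient.** Let $d(y)$ be the Fourier coefficient of the decaying leading mode, and let $\lambda$ be its eigenvalue. Then $\operatorname{Re}\lambda=-\alpha$ and $\operatorname{Im}\lambda=O(\varepsilon)$. For $y\le y_*:=H/2$, equations (11) and (13) give
$$\frac d{dy}\big(e^{-\lambda y}d(y)\big)=O(y^{-5}).$$
We may therefore define, **using only the singularity $\mu=0$**,
$$S_1=\lim_{y\to\infty}e^{\Delta_1y}d(y).\tag{14}$$
For $\mu\neq0$ we have $e^{-\lambda y_*}d(y_*)=e^{-\lambda y}d(y)+O(y^{-4})$ uniformly. Let $\varepsilon\to0$, using Step 3, and then let $y\to\infty$. This gives
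$$d(y_*)=(S_1+o(1))e^{\lambda y_*}.$$

For the sum of the nonleading modes, the estimate (12) holds with $\alpha+\eta$ in place of $\alpha$. Insert (13), and use $w(iy)\asymp\varepsilon$ for $|y-y_*|\le y_*/2$. This sum is then $O(\varepsilon^5e^{-\alpha y_*})$ at $y_*$.

Finally, $t=iy_*$ corresponds to the real section $\Sigma_1$. There $\rho=q=\delta/2$, $\chi$ is real and $D^-=\overline{D^+}$. So the coefficient of $e^{ik\varphi}$ in $D^+$ is $d(y_*)$ or its conjugate, and
$$\Phi_1(\theta_1)=\varepsilon^{-1/2}(\delta/2)^{B_1^+}\,D^+\big(iy_*,\ \theta_1-\varpi_1\log(\delta/2)\big).$$
Since $\alpha y_*=\pi\Delta_1/\varepsilon+\text{const}+o(1)$, the proposition follows. ∎

If $S_1=0$, the same proof shows that the splitting is of smaller order. The condition $S_1S_2\ne0$ is therefore independent of the normalizing coordinates.

## 4. Genericity: proof of Theorem A(a)

The normalizing transformation can be chosen polynomial and locally continuous in the 21-jet of $X$. The estimates of Section 3 are locally uniform in $X$. Uniqueness in Step 3, and uniform convergence in (14), show that the $S_j$ are continuous. This proves openness.

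Now fix the truncated normal form $X^0$, and let the remainder in (2) depend affinely on $\eta\in\mathbb C$. At $\mu=0$ the construction does not use the reality of the remainder, and it is uniform for bounded $\eta$. So $S_1$ and $S_2$ are entire functions of $\eta$.

For a large integer $m$, consider
$$X^0+\eta\,\big(z_2^l|z_2|^{2m},\ z_1^k|z_1|^{2m}\big).\tag{15}$$
At $\eta=0$ we have $Z^u=Z^s=0$. Differentiating the invariance equations at $\eta=0$ gives
$$\partial_\eta D^\pm(t,\varphi)=e^{\pm ik\varphi}\int_{\mathbb R}e^{\mp i(\omega_2-k\omega_1)u}\Big[\frac{\rho^{m+k/2}e^{\pm ik\chi}}{E^\pm U}\Big](t+u)\,du .$$
Take the sign for which the exponential is $e^{-i\Delta_1u}$. Since $\rho=iq$, the bracket equals $i^mq^{m+\gamma}\sum_{j\ge0}f_jq^j$. Here the series converges near zero, $f_0\ne0$, and neither $\gamma\in\mathbb C$ nor the $f_j$ depend on $m$. Laplace inversion gives
$$\partial_\eta S_1=i^m\sum_jf_j\int_{\operatorname{Im}t=y}e^{-i\Delta_1t}(i/t)^{m+\gamma+j}\,dt=2\pi i^m\sum_jf_j\frac{\Delta_1^{m+\gamma+j-1}}{\Gamma(m+\gamma+j)} .$$
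The last sum is its first term times $1+O(1/m)$, so it is nonzero for large $m$. The same holds for $S_2$. Thus (15) has $S_1S_2\ne0$ for all $\eta$ outside a discrete set.

Write one such real field in the original coordinates. Its difference from $X$ is $O(|z|^{22})$. By continuity, a sufficiently long Taylor polynomial $P$ of this difference satisfies $S_1S_2(X+P)\ne0$. The entire function $\eta\mapsto S_1S_2(X+\eta P)$ therefore has only isolated zeros. ∎

## 5. Homoclinic orbits and horseshoes

Assume $S_1S_2\neq0$. By reversal we may assume $\omega_1<\omega_2$. Put $d_v(r)=e^{\kappa_v}r^{\nu_v}$, and define a scale on each section:
$$\ell_1=|a_1|,\qquad\ell_2=d_O(\ell_1),\qquad\ell_0=d_{P_1}^{-1}(\ell_1).$$
All three satisfy $-\log\ell_j\asymp1/\varepsilon$. By (7) and Proposition 4,
$$d_{P_2}(\ell_2)\simeq\ell_0,\qquad|a_2|/\ell_2\simeq e^{-\pi(\Delta_2-\Delta_1)/(s_0\varepsilon)}.\tag{16}$$
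There are two cases.

- **Case I: $\omega_2/\omega_1>3/2$.** Then $k\ge2$, so $kl\ne1$. Also $\Delta_2=\min(\omega_1,\omega_2-\omega_1)>\omega_1/2>\Delta_1$. Hence $|a_2|/\ell_2$ is exponentially small.
- **Case II: $1<\omega_2/\omega_1<3/2$.** Then $k=l=1$ and $\Delta_1=\Delta_2$. Hence $|a_2|\simeq\ell_2$.

### Proof of Theorem A(b)

Follow $W^u(O)\cap\Sigma_2$ forwards, and $W^s(O)\cap\Sigma_1$ backwards, to $\Sigma_0$. By Proposition 4 and Lemma 3, the resulting closed curves have angles
$$(l\phi,\phi)+V^u+o(1)\qquad\text{and}\qquad(\phi',k\phi')+V^s+o(1),$$
where $\phi,\phi'$ parametrize the two circles. The vector $V=V^u-V^s$ is continuous in the parameters, and $\varepsilon^2V$ tends to a positive multiple of $\omega$.

The outgoing radius $r^u$ of the first curve and the incoming radius $r^s$ of the second are exponentially small. The curves meet if
$$(l\phi-\phi',\ \phi-k\phi')+V+o(1)\in2\pi\mathbb Z^2,\qquad r^u+\Phi_0-r^s=0.\tag{17}$$
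All terms are continuous. By (5), the left side of the last equation has opposite signs at $\sigma=\pm\sigma_0$.

In Case I, $u=(l\phi-\phi',\phi-k\phi')+V$ is a coordinate on the $(\phi,\phi')$-plane. For each small $\varepsilon$, the Poincaré–Miranda theorem solves (17) in the box $u\in[-1,1]^2$, $|\sigma|\le\sigma_0$.

In Case II put $\phi'=0$ and $\phi=u-V_1$, with $|u|\le1$. It suffices to solve the last equation together with
$$u+o(1)=0,\qquad u+V_2-V_1+o(1)=2\pi n.$$
Here $V_2-V_1\to+\infty$ uniformly as $\varepsilon\to0$. Given any small $\varepsilon_1$, choose $n$ large, and then choose $\varepsilon_2<\varepsilon_1$ small. Poincaré–Miranda applies in $(u,\sigma,\varepsilon)$ with $\varepsilon\in[\varepsilon_2,\varepsilon_1]$. ∎

### Proof of Theorem A(c)

Put $\psi=\theta_2-k\theta_1$.

**Step 1: the return of $W^u(P_1)$.** Start at the point $\theta_1=\phi$ of $W^u(P_1)\cap\Sigma_1$. After the kick and the passage near $O$, we reach $\Sigma_2$ with
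$$r=\ell_2(1+O(\varepsilon^5)),\qquad\theta=(\phi,k\phi)+\text{const}+O(\varepsilon^4).$$
In Case I the next kick changes $\log r$ and $\theta$ by exponentially small amounts.

In Case II we have $\psi=\psi_*+O(\varepsilon^4)$, where $\psi_*$ is continuous in the parameters and $\psi_*\asymp\varepsilon^{-2}$. The incoming coordinate is
$$e^{i\theta_2}\big(\ell_2e^{-i\psi_*}+a_2+O(\varepsilon^4\ell_2)\big).$$
We restrict to parameters with $\psi_*+\arg a_2=2\pi n$, so that the two main terms do not cancel. For large $n$ this level set is compact and separates the two ends of the parameter strip. It therefore contains a continuum joining the sides $\sigma=\pm\sigma_0$. These continua tend to $\varepsilon=0$ as $n\to\infty$.

Let $\mathcal C$ be such a continuum in Case II, and any segment $\varepsilon=\text{const}$ in Case I. For parameters in $\mathcal C$, the whole circle reaches $\Sigma_0$, with
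$$r=h(1+O(\varepsilon^4)),\qquad\theta=(\phi,k\phi)+\text{const}+O(\varepsilon^3),\tag{18}$$
where $h\asymp\ell_0$ does not depend on $\phi$.

Let $e(\phi)=r+\Phi_0(\theta)$ be the incoming radius. By (5), $e$ is everywhere positive at one end of $\mathcal C$ and everywhere negative at the other. If $e$ never takes both signs, the closed parameter sets $\{e\ge0\}$ and $\{e\le0\}$ cover $\mathcal C$, and so they intersect. Consequently, **at some parameter in $\mathcal C$, either $e$ takes both signs or $e\equiv0$.**

**Step 2: $e$ takes both signs.** This condition is open in the parameters. It is a topological crossing as in [BW], and we give the short argument.

Choose disjoint closed arcs $I_0,I_1$ such that $e$ has opposite signs at the endpoints of each. The function $e$ extends continuously to a small tube $N=\{|\zeta|\le\eta\}\subset\Sigma_1$, keeping these signs over the endpoints. Let $\mathcal P$ be the class of paths in $N$ on which $\theta_1$ oscillates by at least $4\pi$. For small $0<r_-<r_+$, put
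$$K_i=N\cap\{\theta_1\in I_i,\ r_-\le e\le r_+\}.$$
Each path in $\mathcal P$ has a subpath in $K_i$ on which $e$ crosses $[r_-,r_+]$.

The set $N\cap\{\theta_1\in I_i\}$ is compact and simply connected. So the angles of arrival on $\Sigma_0$ have oscillation bounded independently of the subpath and of $r_\pm$. By Lemma 3, choose $r_+$ so small that the image returns inside $N$. Then choose $r_-$ so small that $\theta_1$ oscillates by at least $4\pi$ on the image. Lemma 1 gives a horseshoe.

**Step 3: $e\equiv0$.** We show that, for small $\varepsilon$, an exponentially small change of $s$ produces a horseshoe.

Let $\gamma\subset\mathbb T^2$ be the projection of the curve (18). On $\gamma$ we have $\Phi_0=-h+o(\ell_0)$. In particular $\sigma\to\sigma_*$, by (5). Given any fixed $\kappa\in\mathbb R$, change $s$ by $(h+\kappa\ell_0)/m_0$. The scales $\ell_j$ change by factors $1+o(1)$, and (5) gives
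$$\Phi_0=(\kappa+o(1))\ell_0\quad\text{on }\gamma.\tag{19}$$
We will use only (19), the shape of $\gamma$, and $\sigma\to\sigma_*$. The conclusion therefore also holds in a neighbourhood of the new parameter.

The curve $\gamma$ winds once in $\theta_1$, and $\psi$ is constant on it up to $o(1)$. Its lifts separate the cylinder with coordinates $\theta_1\bmod2\pi$ and $\psi\in\mathbb R$. Hence
$$\text{every path on which }\psi\text{ oscillates by at least }3\pi\text{ meets }\gamma.\tag{20}$$

On $\Sigma_j$ use the normalized radius $R=r/\ell_j$. By (6) and (16), on compact subsets of $R>0$ each passage has the form
$$R\mapsto C R^\nu+o(1),\qquad\varepsilon\psi\mapsto\varepsilon\psi-A\log R+\text{const}+o(1).\tag{21}$$
The constants $C,\nu>0$ and $A\neq0$ do not depend on $\varepsilon$ or $\kappa$. All three constants $A$ have the sign of $\omega_2-k\omega_1$.

Call a path a *ramp over $J$* if $R$ crosses the fixed nondegenerate compact interval $J\subset(0,\infty)$, and $\varepsilon\psi+A\log R$ has oscillation $o(1)$ for a fixed $A$ of this sign. All error terms are uniform over the paths considered. Two facts follow at once.

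- A passage takes a ramp to a path containing a ramp. It does the same to a path on which $R$ crosses a fixed interval while $\psi$ has bounded oscillation.
- On any piece of a ramp where $R$ varies by a fixed amount, the oscillation of $\psi$ tends to infinity.

Let $\mathcal P$ consist of the paths on $\Sigma_1$ that have, in outgoing coordinates, $R\in[1/3,1/2]$ and $\psi$-oscillation at least $4\pi$. We follow such a path once around the cycle.

*The kick on $\Sigma_1$.* The path has subpaths on which $\psi-\arg a_1$ crosses each of the disjoint arcs
$$I_0=[\pi/6,5\pi/6],\qquad I_1=I_0+\pi.$$
On either subpath, the incoming radius $|1+Re^{i(\psi-\arg a_1)}|+o(1)$ takes values below $3/4$ and above $5/4$. The incoming $\psi$ has bounded oscillation, because $R\le1/2$. After passing $O$ we obtain a ramp on $\Sigma_2$.

*The kick on $\Sigma_2$.* In Case I it is negligible. In Case II, let $j=\lim|a_2|/\ell_2>0$. Choose $R_0\ne j$ in the interior of the range of the ramp, and a small fixed $\eta$. Take a piece with $|R-R_0|\le\eta$ on which $\psi$ oscillates by exactly $2\pi$. The incoming radius is
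$$|Re^{-i\psi}+je^{i\arg a_2}|+o(1).$$
Its values cover the nondegenerate interval $[\,|R_0-j|+2\eta,\ R_0+j-2\eta\,]$. One of the two summands dominates throughout, so the incoming $\psi$ has bounded oscillation.

In both cases, after passing $P_2$ we obtain a ramp on $\Sigma_0$, over an interval $J$ that does not depend on $\kappa$.

*The kick on $\Sigma_0$.* Choose a short compact interval $\widehat J\subset(0,\infty)$ that the limiting passage near $P_1$ maps into $(1/3,1/2)$. Now choose $\kappa$ so that $\widehat J$ lies in the interior of $J+\kappa$.

Let $\widehat R=R+\Phi_0(\theta)/\ell_0$ be the incoming radius. Call a point of the ramp *good* if $\theta\in\gamma$. At good points $\widehat R=R+\kappa+o(1)$, by (19). By (20), every piece on which $R$ varies by a fixed amount contains a good point. In particular there are good points with $R$ near each end of $J$. So there is a subpath on which $\widehat R$ crosses $\widehat J$.

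The image of this subpath on $\Sigma_1$ has radius in $[1/3,1/2]$, and
$$\varepsilon\psi=\text{const}-\Psi+o(1),\qquad\Psi=A\log R+A'\log\widehat R,\qquad AA'>0.$$
We claim that the oscillation of $\Psi$ is bounded below by a positive constant.

Suppose instead that it tends to zero along a sequence of such subpaths with $\varepsilon\to0$. Take pieces on which $\widehat R$ crosses the first and the last third of $\widehat J$. On each piece $\log\widehat R$ varies by a fixed amount, and hence so does $\log R$. Each piece therefore contains a good point. At good points,
$$\Psi=A\log(\widehat R-\kappa)+A'\log\widehat R+o(1).$$
The main term is strictly monotone in $\widehat R$. So the values of $\Psi$ at the two good points differ by at least a fixed amount, a contradiction.

The image thus belongs to $\mathcal P$ for small $\varepsilon$. Let $K_i$ be the set of points with $R\in[1/3,1/2]$ and $\psi-\arg a_1\in I_i$ whose successive radii lie in the compact intervals used above. Lemma 1 applies, and Theorem A is proved. ∎

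## 6. Proof of Theorem B

Put $\mu=(\varepsilon^2,\varepsilon^2\sigma)$, and scale space and time by $\varepsilon$. After normalization to a high finite order, (3) becomes
$$\zeta'=(\varepsilon\sigma-i/\varepsilon-az)\zeta+O(\varepsilon),\qquad z'=-1+z^2+b|\zeta|^2+O(\varepsilon).$$
This system is rotationally symmetric up to $O(\varepsilon^n)$, with $n$ as large as we wish. The contraction argument of Lemma 2, differentiated with respect to initial conditions, gives the corresponding $C^3$ estimates for the invariant manifolds.

In the plane $z=0$ take a section $\Sigma_1$ across the axis and a section $\Sigma_0$ across the sphere. There is now a single angle $\theta$. The kicks are
$$\zeta\mapsto\zeta+\Phi_1\quad\text{on }\Sigma_1,\qquad r\mapsto r+\Phi_0(\theta)\quad\text{on }\Sigma_0,$$
where $\Phi_1\in\mathbb C$ is a constant. Write the range of $\Phi_0$ as $[\bar\Phi-W,\bar\Phi+W]$. Then $|\Phi_1|+W=O(\varepsilon^{n-1})$.

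The parameter $\sigma$ contributes a term of one sign to the derivative of $z^2+b|\zeta|^2/(a+1)$, whose level $1$ is the sphere. So, as in (5),
$$\bar\Phi=\varepsilon(m_0\sigma+m_1+o(1)),\qquad m_0\ne0.$$
Fix $\sigma_0>|m_1/m_0|$.

**Passages.** We have no lower bound for the splittings, so we need estimates for arbitrarily long passages. Flatten the manifolds as in Lemma 3. Then make a linear change, close to the identity, that puts the linearization at $p_\pm$ in rotational form. Use the exact eigenvalues in (8).

The remaining errors in (8) are $O(\varepsilon^{n-2}(u_1+u_2))$. Their integrals are small regardless of the passage time. Therefore, as $(\varepsilon,r)\to0$,
$$\bar r=d_\pm(r)(1+o(1)),\qquad\varepsilon(\bar\theta-\theta)=A_\pm\log r+\text{const}+o(1),\tag{22}$$
where $d_\pm(r)=e^{\kappa_\pm}r^{\nu_\pm}$. The coefficients are bounded and continuous in $\sigma$. We have $\nu_+\to a/2$ and $\nu_-\to2/a$, and $A_\pm$ have positive limits.

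**Choice of the parameter.** For $\ell\ge0$ put $h=d_-(\ell)$ and $g=d_+^{-1}(\ell)$. Let $\ell(\sigma)$ be the least $\ell$ such that
$$\ell\ge2|\Phi_1|,\qquad\max(g,h)\ge2W.$$
This function is continuous, and $g,h=o(\varepsilon)$ if $n$ is large. By the intermediate value theorem, there is $\sigma\in(-\sigma_0,\sigma_0)$ with
$$\bar\Phi=g-h.$$
If $\ell=0$ at this parameter, both kicks vanish and (i) holds.

Suppose $\ell>0$. We claim that, for small $\varepsilon$, all sufficiently close parameters have a horseshoe. If not, there is a sequence of parameters without horseshoes, with $\varepsilon\to0$, $\ell>0$ and $\bar\Phi=g-h+o(\max(g,h))$.

Reversing time if necessary, and passing to a subsequence, we may assume $h\le g$ and
$$|\Phi_1|/\ell\to k_1,\qquad W/g\to k_0,\qquad h/g\to j\in[0,1],\qquad\max(k_0,k_1)=\tfrac12 .$$
Normalize radii by $\ell$ on $\Sigma_1$. On $\Sigma_0$, normalize outgoing radii by $h$ and incoming radii by $g$. Both passages then fix $R=1$ in the limit. Up to $o(1)$, the kicks are
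$$R\mapsto|Re^{i\theta}+k_1e^{i\arg\Phi_1}|,\qquad R\mapsto1+j(R-1)+k_0f_\varepsilon(\theta).$$
When $k_0>0$, the function $f_\varepsilon$ is continuous with range $[-1,1]$.

**The horseshoe.** Define ramps as before, with $\theta$ in place of $\psi$. Fix a small $\eta$. Call a path a *coil* if, in outgoing coordinates, $|R-1|\le\eta$ and $\theta$ oscillates by at least $4\pi$. A ramp over a neighbourhood of $1$ contains a coil.

Suppose $k_i>0$. Choose two disjoint closed arcs of angles, each joining a near-maximum of the kick on $\Sigma_i$ to a near-minimum. Over each arc, a coil on $\Sigma_i$ has a subpath whose incoming radius crosses $[1-k_i/2,1+k_i/2]$ with bounded angular oscillation. By (22), its image on the next section contains a ramp over a neighbourhood of $1$. There are three cases.

- If $k_0,k_1>0$, apply this twice. A coil returns to a coil.
- If $k_1=0$, start on $\Sigma_0$. The kick on $\Sigma_1$ is negligible, so the ramp returns to $\Sigma_0$ as a ramp. It contains a coil.
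- If $k_0=0$, start on $\Sigma_1$. The ramp on $\Sigma_0$, with radius $R$, returns with radius $(1+j(R-1))^{\nu_+}+o(1)$ and with
$$\varepsilon\theta=\text{const}+A\log R+A'\log(1+j(R-1))+o(1),\qquad AA'>0.$$
The main term is strictly monotone in $R$. So a piece over a short fixed interval around $R=1$ returns as a coil.

In each case, the two arcs on the starting section give the two symbols of Lemma 1. This contradicts the choice of the sequence. ∎

## 7. Scope of the results

The horseshoes in Theorem A are topological, and under its hypotheses they cannot always be hyperbolic. For $k=l=1$, unfold (15) by adding $(\mu_1z_1/2,\mu_2z_2/2)$. The family commutes with $z\mapsto e^{i\phi}z$. The generator of this action is a bounded solution of the variational equation, so on a hyperbolic set it is parallel to the flow. Every hyperbolic set therefore consists of orbits of the circle action and has zero entropy. Nevertheless, Theorem A gives positive entropy.

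We do not prove the existence of strange attractors. The asymptotics of the three-dimensional splitting $\Phi_0$ also remain open.
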